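\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\Re{\mathrm{Re}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}

\begin{document}

\title{Perron's expansion and an integer sequence attached to the exponential integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Taylor coefficients of $\exp(w/(1-w))$, and those of a companion function made from the exponential integral, have asymptotic expansions in which every prime occurs in a denominator. Brent, Glasser and Guttmann conjectured that the product of the two expansions has integer coefficients after scaling by powers of $64$. We prove this conjecture and find the exact denominators. We also establish the congruence and the two sign patterns they observed numerically, and determine the generating function of the integer sequence modulo every odd prime. The proofs use a Laplace transform with a Bessel kernel and a discrete Riccati equation.
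\end{abstract}

\section{Introduction}

The asymptotic behavior of the coefficients $a_n$ in
\begin{equation*}
  \exp\left(\frac{w}{1-w}\right)=\sum_{n\gqs 0} a_n w^n
\end{equation*}
was found by Fej\'er and Perron more than a century ago. It is a special case of Perron's expansion of the Laguerre polynomials \cite[Thm. 8.22.3]{Sz}. In 2018, Brent, Glasser and Guttmann \cite{BGG} paired these numbers with the coefficients $b_n$ in
\begin{equation*}
  \exp\left(\frac{1}{1-w}\right)E_1\left(\frac{1}{1-w}\right)=\sum_{n\gqs 0} b_n w^n,
  \qquad E_1(y):=\int_y^\infty \frac{e^{-t}}{t}\,dt.
\end{equation*}
They showed that a single sequence of rationals $c_k$ governs both: as $n\to\infty$,
\begin{equation}\label{ab}
  a_n\sim \frac{e^{2\sqrt n}}{2\sqrt{\pi e}\,n^{3/4}}\sum_{k\gqs 0}\frac{c_k}{n^{k/2}},
  \qquad
  b_n\sim -\frac{\sqrt{\pi e}\,e^{-2\sqrt n}}{n^{3/4}}\sum_{k\gqs 0}\frac{(-1)^kc_k}{n^{k/2}}.
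\end{equation}
The values of $c_0,\dots,c_5$ are
\begin{equation}\label{clist}
  1,\quad -\frac5{48},\quad -\frac{479}{4608},\quad -\frac{15313}{3317760},\quad
  \frac{710401}{127401984},\quad -\frac{3532731539}{214035333120},
\end{equation}
and every prime appears in a denominator of this sequence. Multiplying the expansions \eqref{ab} gives
\begin{equation}\label{dk}
  a_nb_n\sim -\frac1{2n^{3/2}}\sum_{k\gqs 0}\frac{d_k}{n^k}
  =-\frac1{2n^{3/2}}\left(1-\frac7{32n}+\frac{43}{2048n^2}-\frac{915}{65536n^3}-\cdots\right),
\end{equation}
where the odd primes seem to have cancelled. The scaled coefficients $r_k:=2^{6k}d_k$ for $0\lqs k\lqs 6$ are
\begin{equation}\label{rlist}
  1,\quad -14,\quad 86,\quad -3660,\quad -1042202,\quad -247948260,\quad -108448540420.
\end{equation}
Let $s_2(k)$ be the number of ones in the binary expansion of $k$.

\begin{theorem}\label{main}
For all $k\gqs 0$, the denominator of $d_k$ is exactly $2^{6k-s_2(k)}$. In particular, every $r_k$ is an integer.
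\end{theorem}

The integrality of $r_k$ is Conjecture 10 of \cite{BGG}, the conjecture in the title of that paper. It was checked there for $k\lqs 1000$, and the strongest earlier result we know of is $k!\,r_k\in\Z$ from \cite[Thm. 17]{BGG}. The recurrences for $r_k$ in \cite{BGG} divide by $k$ at the $k$th step, which accounts for the factorial. Three further patterns are recorded in Remarks 8 and 11 of \cite{BGG}, again for $k\lqs 1000$. We show that they all persist.

\begin{theorem}\label{more}
The following statements are true.
\begin{enumerate}
  \item[(i)] For all $k\gqs 3$ we have $r_k\equiv\binom{2k}{k} \bmod 32$.
  \item[(ii)] For all $k\gqs 3$ we have $r_k<0$.
  \item[(iii)] For all $k\gqs 1$ except $k=4$ we have $c_k<0$.
\end{enumerate}
\end{theorem}

Once the $r_k$ are known to be integers, they may be reduced modulo odd primes as well. Their generating series has radius of convergence zero, but its reductions are algebraic and have a simple form.

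\begin{theorem}\label{modp}
For every odd prime $p$,
\begin{equation}\label{modpe}
  \sum_{k\gqs 0}r_ku^k\equiv\left(1-u^{p-1}+16u^p\right)^{-1/2}\sum_{k=0}^{(p-1)/2}r_ku^k \pmod p.
\end{equation}
\end{theorem}

Two descriptions of the product \eqref{dk} are needed. The first, in Section \ref{ric}, uses the classical formula for a product of two solutions of a second-order equation in terms of their Riccati ratios. This removes the odd primes, and it applies to a wide class of three-term recurrences. The second, in Section \ref{lap}, writes $na_nb_n$ as one Laplace transform and reads $d_k$ from the expansion of the integrand at the origin. This technique for treating a product of asymptotic series is used in \cite[Appendix]{OS} for Ramanujan's approximations to the exponential function and the exponential integral. Here it controls the prime $2$ and the sign of $r_k$. For a related integrality result, involving the product of two formal solutions of a differential equation, see the recent work of F\"urnsinn, Radchenko and Zudilin \cite{FRZ}.

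\section{Initial results}\label{ini}

Besides \eqref{ab} and the values \eqref{clist}, \eqref{rlist}, we take three facts from \cite{BGG}. The first is the pair of formulas
\begin{equation}\label{abex}
  a_n=\sum_{j=0}^{n-1}\binom{n-1}{j}\frac1{(j+1)!},
  \qquad
  b_n=-\int_0^1 q^{n-1}e^{-q/(1-q)}\,dq \qquad (n\gqs 1),
\end{equation}
from Sections 4 and 2 there. The second, from Section 4, is that $y_n=na_n$ and $y_n=nb_n$ both satisfy
\begin{equation}\label{rec}
  y_{n+1}-\left(2+\frac1n\right)y_n+y_{n-1}=0 \qquad (n\gqs 2).
\end{equation}
The third is the formula for $c_m$ in \cite[Thm. 5]{BGG}. With the Bernoulli numbers $B_j$, define $g_i$ by
\begin{equation}\label{gi}
  \sum_{i\gqs 0}g_it^i:=\exp\Biggl(\sum_{j\gqs 1}\frac{B_{2j}}{(2j)!}(4t)^{2j-1}\Biggr)
  =1+\frac t3+\frac{t^2}{18}-\frac{67t^3}{810}-\frac{283t^4}{9720}+\cdots.
\end{equation}
Writing $(y)_j:=y(y+1)\cdots(y+j-1)$, and using $(i-j+\frac32)_{2j}=(-1)^j(i+\frac32)_j(-i-\frac12)_j$, that formula becomes
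\begin{equation}\label{cm}
  c_m=\frac1{4^m}\sum_{i=0}^m g_i\,\frac{(i+\frac32)_{m-i}\,(-i-\frac12)_{m-i}}{(m-i)!}.
\end{equation}
If $p$ is an odd prime and $m=p-2$, then only the last term of \eqref{cm} contains $B_{p-1}$. By the von Staudt--Clausen theorem, $p$ divides the denominator of $c_{p-2}$, as mentioned in the introduction.

It is convenient to treat asymptotic expansions as formal series in
\begin{equation*}
  v:=n^{-1/2}, \qquad x:=v^2=1/n.
\end{equation*}
The shift $n\mapsto n+j$ and the change of sign of $\sqrt n$ act on these series by
\begin{equation}\label{sig}
  (\sigma^jf)(v):=f\left(v(1+jv^2)^{-1/2}\right), \qquad f^*(v):=f(-v).
\end{equation}
These two operations commute. Since $(1-4u)^{-1/2}\in\Z[[u]]$, they are automorphisms of $R[[v]]$ for any commutative ring $R$ containing $1/2$. Put
\begin{equation*}
  C(v):=\sum_{k\gqs 0}c_kv^k, \qquad D(x):=C(v)C(-v)=\sum_{k\gqs 0}d_kx^k,
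\end{equation*}
and
\begin{equation}\label{lam}
  \lambda:=(1+v^2)^{1/4}\exp\left(\frac{2\sqrt{1+v^2}-2}{v}\right)\frac{\sigma C}{C}=1+v+\cdots\in\Q[[v]].
\end{equation}

\begin{prop}\label{dl}
We have
\begin{equation}\label{dle}
  \lambda+\frac1{\sigma^{-1}\lambda}=2+x \qquad\text{and}\qquad D(x)=\frac{2v}{\lambda-\lambda^*}.
\end{equation}
\end{prop}

\begin{proof}
Let $y_n=na_n$ and $z_n=nb_n$. By \eqref{ab}, the asymptotic expansions of $y_{n+1}/y_n$ and $z_{n+1}/z_n$ are $\lambda$ and $\lambda^*$. Dividing \eqref{rec} by $y_n$ gives the first identity. It also follows from \eqref{rec} that
\begin{equation*}
  y_{n+1}z_n-y_nz_{n+1}=n^2a_nb_n\left(\frac{y_{n+1}}{y_n}-\frac{z_{n+1}}{z_n}\right)
\end{equation*}
is independent of $n$. The expansion of the right side is $-D(x)(\lambda-\lambda^*)/(2v)$, and this series must therefore equal its constant term $-1$.
\end{proof}

\section{Ratios of consecutive terms}\label{ric}

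When a linear recurrence such as \eqref{rec} is solved by a series, finding the $k$th coefficient requires a division by $k$. The ratio of consecutive terms satisfies a quadratic equation instead, and solving it requires the same divisor at every step.

\begin{prop}\label{hen}
Let $R$ be a subring of $\C$ containing $1/2$. Suppose $P,Q\in R[[x]]$ satisfy
\begin{equation}\label{disc}
  P^2-4Q=\delta^2x^{\varepsilon}+O(x^{\varepsilon+1}),
\end{equation}
where $\varepsilon$ is $0$ or $1$ and $\delta$ is a unit of $R$. If $\mu\in\C[[v]]$ is a solution of
\begin{equation}\label{ricc}
  (\mu-P)\,\sigma^{-1}\mu+Q=0,
\end{equation}
then $\mu\in R[[v]]$. Also $\mu-P/2=\pm(\delta/2)v^\varepsilon+O(v^{\varepsilon+1})$, and the sign here determines $\mu$.
\end{prop}

\begin{proof}
Write $\mu-P/2=\sum_k \ell_kv^k$. Completing the square in \eqref{ricc} shows
\begin{equation}\label{sq}
  (\mu-P/2)^2=\tfrac14(P^2-4Q)+(P-\mu)(\sigma^{-1}\mu-\mu).
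\end{equation}
By \eqref{sig}, the series $\sigma^{-1}v^j-v^j$ is in $v^{j+2}R[[v]]$, and it vanishes for $j=0$. Hence the last product in \eqref{sq} is $O(v^3)$, and the coefficient of $v^m$ on the right of \eqref{sq} is a polynomial over $R$ in $\ell_0,\dots,\ell_{m-2}$.

As $2\varepsilon<3$, the first nonzero $\ell_k$ must be $\ell_\varepsilon=\pm\delta/2$. For $k>\varepsilon$, the coefficient of $v^{k+\varepsilon}$ on the left of \eqref{sq} is
\begin{equation*}
  \pm\delta\,\ell_k+\sum_{\varepsilon<i<k}\ell_i\,\ell_{k+\varepsilon-i},
\end{equation*}
while on the right it involves only $\ell_i$ with $i\lqs k+\varepsilon-2<k$. So $\ell_k$ is determined by the earlier coefficients, and it is in $R$ by induction.
\end{proof}

\begin{theorem}\label{gen}
Let $R$, $P$, $Q$ and $\varepsilon$ be as in Proposition \ref{hen}, with $P$ and $Q$ convergent near $0$. Let $y_n$ and $z_n$ be solutions, for large $n$, of
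\begin{equation*}
  y_{n+1}-P(1/n)\,y_n+Q(1/n)\,y_{n-1}=0.
\end{equation*}
Assume that $y_{n+1}/y_n$ and $z_{n+1}/z_n$ have distinct asymptotic expansions in $\C[[v]]$. Then
\begin{equation}\label{prod}
  \frac{y_nz_n}{y_{n+1}z_n-y_nz_{n+1}}
\end{equation}
has an asymptotic expansion in $v^{-\varepsilon}R[[v]]$.
\end{theorem}

\begin{proof}
The expansions $\mu_1$ and $\mu_2$ of the two ratios satisfy \eqref{ricc}. Being distinct, they have opposite signs in Proposition \ref{hen}. Thus $\mu_1-\mu_2=\pm\delta v^\varepsilon+\cdots$ is $v^\varepsilon$ times a unit of $R[[v]]$, and the expansion of \eqref{prod} is $1/(\mu_1-\mu_2)$.
\end{proof}

For \eqref{rec} we have $P=2+x$ and $Q=1$, so that \eqref{disc} holds with $\varepsilon=1$, $\delta=2$ and $R=\Z[1/2]$. Propositions \ref{dl} and \ref{hen} now give the odd part of Theorem \ref{main}.

\begin{cor}\label{odd}
The series $\lambda$ and $D$ have all their coefficients in $\Z[1/2]$.
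\end{cor}

\section{A Laplace transform for $a_nb_n$}\label{lap}

Setting $q=e^{-t}$ in \eqref{abex} displays $b_n$ as a Laplace transform. The next result does the same for the product, in terms of the modified Bessel function $I_1$. It is a limiting case of a classical integral for a product of Whittaker functions, \cite[Eq. 6.669(4)]{GR}, and we include a direct proof.

\begin{prop}\label{kp}
For integers $n\gqs 1$,
\begin{equation}\label{kpe}
  -na_nb_n=\int_0^\infty e^{-nt}K(t)\,dt \qquad\text{with}\qquad
  K(t):=\frac{e^{-\coth(t/2)}}{2\sinh(t/2)}\,I_1\left(\frac1{\sinh(t/2)}\right).
\end{equation}
\end{prop}

\begin{proof}
Put $Y:=q/(1-q)$ and $Z:=z/(1-q)=z(1+Y)$, and consider
\begin{equation*}
  \Phi(z):=\int_0^1 q^{n-1}e^{-Y-Z}\sqrt{YZ}\,I_1\bigl(2\sqrt{YZ}\bigr)\,dq.
\end{equation*}
The integral in \eqref{kpe} is $\Phi(1)$. The integrand of $\Phi$ is entire in $z$. For $z=(\xi+i\eta)^2$ with $\xi,\eta$ real, the bound $|I_1(y)|\lqs e^{|\Re\,y|}$ shows that its size is at most
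\begin{equation*}
  \frac{|z|^{1/2}}{1-q}\exp\left(\frac{\eta^2-(\sqrt q-|\xi|)^2}{1-q}\right).
\end{equation*}
Therefore $\Phi$ is holomorphic on the domain given by $|\xi|+|\eta|<1$, which contains $[0,1)$. For $0\lqs z\lqs 1$, the bound $I_1(y)=O(e^y/\sqrt y)$ shows that the integrand is $O((1-q)^{-1/2})$ uniformly. So $\Phi$ is also continuous on $[0,1]$.

To find the Taylor coefficients of $\Phi$, use the generating function \cite[Eq. 18.12.14]{DLMF} and Rodrigues' formula for the Laguerre polynomials:
\begin{equation*}
  e^{-Z}\frac{I_1(2\sqrt{YZ})}{\sqrt{YZ}}=\sum_{j\gqs 0}L_j^{(1)}(Y)\frac{(-Z)^j}{(j+1)!},
  \qquad
  Ye^{-Y}L_j^{(1)}(Y)=\frac1{j!}\frac{d^j}{dY^j}\left(Y^{j+1}e^{-Y}\right).
\end{equation*}
Since $dq=(1+Y)^{-2}dY$, integrating by parts $j$ times gives
\begin{equation*}
  [z^{j+1}]\Phi(z)=\frac1{j!\,(j+1)!}\int_0^\infty Y^{j+1}e^{-Y}\frac{d^j}{dY^j}\left((1+Y)^{j-1}q^{n-1}\right)dY,
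\end{equation*}
where $[z^m]$ extracts the coefficient of $z^m$. Any polynomial $\phi$ satisfies
\begin{equation*}
  \frac{d^j}{dY^j}\left((1+Y)^{j-1}\phi(q)\right)=(1+Y)^{-j-1}\phi^{(j)}(q),
\end{equation*}
as may be checked on the powers of $1-q=1/(1+Y)$. Hence
\begin{equation*}
  [z^{j+1}]\Phi(z)=\binom{n-1}{j}\frac1{(j+1)!}\int_0^\infty q^ne^{-Y}\,dY
  =-\binom{n-1}{j}\frac{nb_n}{(j+1)!},
\end{equation*}
by one more integration by parts and \eqref{abex}. As $\Phi(0)=0$, we have found $\Phi$ as a polynomial on $[0,1)$. Letting $z\to1$ and using \eqref{abex} for $a_n$ shows $\Phi(1)=-na_nb_n$.
\end{proof}

Define
\begin{equation*}
  \beta_j:=\frac{(\frac32)_j(-\frac12)_j}{j!},\qquad
  S(t):=\frac{\sinh 2t}{2t},\qquad
  H(t):=\frac{e^{-\tanh t}}{\sqrt{S(t)}}=1-t+\frac{t^2}6+\frac{t^3}2+\cdots.
\end{equation*}
Note that $\beta_0=1$ and $\beta_j<0$ for $j\gqs 1$.

\begin{cor}\label{rf}
For all $k\gqs 0$,
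\begin{equation}\label{rfe}
  r_k=\frac{4^k(2k)!}{k!}f_k \qquad\text{where}\qquad
  \sum_{k\gqs 0}f_kt^k:=H(t)\sum_{j\gqs 0}\beta_j\,t^jS(t)^j.
\end{equation}
\end{cor}

\begin{proof}
By \cite[Eq. 10.40.1]{DLMF} we have $I_1(y)\sim e^y(2\pi y)^{-1/2}\sum_j\beta_j(2y)^{-j}$ as $y\to\infty$. Take $y=1/\sinh(t/2)$ and use $\coth(t/2)-1/\sinh(t/2)=\tanh(t/4)$ to obtain
\begin{equation*}
  K(t)\sim\frac1{2\sqrt{\pi t}}\sum_{k\gqs 0}f_k\left(\frac t4\right)^k \qquad\text{as } t\to0^+.
\end{equation*}
Also $K$ is bounded for $t\gqs 1$. Apply Watson's Lemma \cite[Sect. 2.3(ii)]{DLMF} to \eqref{kpe} and compare with \eqref{dk}. This yields $d_k=4^{-k}(\frac12)_kf_k$, which is \eqref{rfe}.
\end{proof}

For example, $f_1=-7/4$, $f_2=43/96$ and $f_3=-61/128$, in agreement with \eqref{rlist}.

\section{Proof of the main theorem}

Let $\Z_{(2)}$ be the ring of rationals with odd denominator. Let $\mathcal H$ be the set of Hurwitz series $\sum_l\eta_lt^l/l!$ with all $\eta_l\in\Z_{(2)}$. This is a ring, closed under differentiation and integration. If $\phi\in\mathcal H$ has no constant term, then $\phi^i/i!\in\mathcal H$ by induction on $i$, because its derivative is $\phi'\cdot\phi^{i-1}/(i-1)!$.

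\begin{lemma}\label{hur}
We have $H(t)S(t)^j\in\mathcal H$ for all $j\gqs 0$.
\end{lemma}

\begin{proof}
The equation $\tanh'=1-\tanh^2$ shows that $\tanh t\in\mathcal H$, and hence $e^{-\tanh t}\in\mathcal H$. Next, $S=1+2\phi$ for
\begin{equation*}
  \phi=\sum_{m\gqs 1}\frac{2^{2m-1}}{2m+1}\cdot\frac{t^{2m}}{(2m)!}\in\mathcal H.
\end{equation*}
By the binomial theorem,
\begin{equation*}
  S^{j-1/2}=\sum_{i\gqs 0}(2j-1)(2j-3)\cdots(2j-2i+1)\frac{\phi^i}{i!}\in\mathcal H. \qedhere
\end{equation*}
\end{proof}

\begin{prop}\label{two}
For all $k\gqs 0$, the quotient $\kappa_k:=r_k/\binom{2k}k$ is in $\Z_{(2)}$, and
\begin{equation*}
  \kappa_k\equiv\begin{cases}1 \bmod 16&\text{if $4$ divides $k$};\\ 9 \bmod 16&\text{otherwise}.\end{cases}
\end{equation*}
\end{prop}

\begin{proof}
Assume $k\gqs 1$. Put $\eta_{l,j}:=l!\,[t^l]H(t)S(t)^j$, which is in $\Z_{(2)}$ by Lemma \ref{hur}, and
\begin{equation*}
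  \Pi_j:=4^jj!\,\beta_j=\prod_{i=1}^j(2i+1)(2i-3)=\prod_{i=1}^j\left(8\binom i2-3\right).
\end{equation*}
Then Corollary \ref{rf} says that
\begin{equation*}
  \kappa_k=4^kk!\,f_k=\sum_{l=0}^k4^l\binom kl\Pi_{k-l}\,\eta_{l,k-l}\in\Z_{(2)}.
\end{equation*}
Since $\eta_{0,j}=1$ and $\eta_{1,j}=-1$, we find $\kappa_k\equiv\Pi_k-4k\Pi_{k-1} \bmod 16$. The last product for $\Pi_j$ shows that $\Pi_{k-1}\equiv1 \bmod 4$ and
\begin{equation*}
  \Pi_k\equiv(-3)^k+8\sum_{i=1}^k\binom i2\equiv1-4k+8\binom{k+1}3 \pmod{16}.
\end{equation*}
Hence $\kappa_k\equiv1+8k+8\binom{k+1}3 \bmod 16$. The result follows as $\binom{k+1}3$ is odd exactly when $k\equiv2 \bmod 4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Legendre's formula, the exact power of $2$ dividing $\binom{2k}k$ is $2^{s_2(k)}$. Since $\kappa_k$ is a unit of $\Z_{(2)}$, the $2$-adic valuation of $d_k=2^{-6k}\binom{2k}k\kappa_k$ is $s_2(k)-6k$. No odd prime divides its denominator, by Corollary \ref{odd}.
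\end{proof}

\begin{proof}[Proof of Theorem \ref{more}(i)]
Write $r_k-\binom{2k}k=\binom{2k}k(\kappa_k-1)$. If $s_2(k)\gqs 2$, then the two factors are divisible in $\Z_{(2)}$ by $4$ and $8$. Otherwise $k\gqs 3$ is a power of $2$, so that $4$ divides $k$, and the factors are divisible by $2$ and $16$.
\end{proof}

\section{The signs of $r_k$ and $c_k$}

\subsection{The numbers $r_k$}

Separating the term $j=0$ in \eqref{rfe} leaves
\begin{equation}\label{fa}
  \sum_{k\gqs 0}f_kt^k=H(t)\Biggl(1-\sum_{k\gqs 1}A_kt^k\Biggr),
  \qquad A_k:=\sum_{j=1}^k|\beta_j|\,S_{j,k-j},
\end{equation}
with $S_{j,l}:=[t^l]S(t)^j\gqs 0$. The first values are
\begin{equation}\label{alist}
  A_1=\frac34,\qquad A_2=\frac{15}{32},\qquad A_3=\frac{169}{128},\qquad A_4=\frac{6005}{2048}.
\end{equation}

\begin{lemma}\label{grow}
We have $A_4\gqs\frac{11}5A_3$, and $A_{k+1}\gqs\frac{21}8A_k$ for all $k\gqs 4$.
\end{lemma}

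\begin{proof}
The first inequality comes from \eqref{alist}. For the second, it is enough to show that
\begin{equation}\label{term}
  |\beta_{j+1}|\,S_{j+1,l}\gqs\tfrac{21}8|\beta_j|\,S_{j,l} \qquad (j\gqs 1,\ l\gqs 0,\ j+l\gqs 4).
\end{equation}
We have $|\beta_{j+1}/\beta_j|=(2j+3)(2j-1)/(4j+4)$. If $l=0$ then $j\gqs 4$, this ratio is at least $77/20$, and \eqref{term} holds.

If $l\gqs 1$, then $lS_{j,l}/j=[t^{l-1}]S^{j-1}S'$ is nondecreasing in $j$, so that $S_{j+1,l}\gqs\frac{j+1}jS_{j,l}$. This gives \eqref{term} for $j\gqs 2$, because then $(2j+3)(2j-1)/(4j)\gqs 21/8$.

Lastly let $j=1$. As $S$ is even, we may assume that $l$ is even and $l\gqs 4$. Then $S_{1,l}=2^l/(l+1)!$ and $S_{2,l}=2^{2l+1}/(l+2)!$. Therefore $S_{2,l}/S_{1,l}\gqs 16/3$, and \eqref{term} follows from $|\beta_2/\beta_1|=5/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{more}(ii)]
By \eqref{rlist} and \eqref{rfe}, it remains to prove that $f_k<0$ for $k\gqs 7$. The function $H$ is holomorphic for $|t|<\pi/2$. On the circle $|t|=1$ we have $|\tanh t|\lqs\tan 1$, and the product formula for $\sinh$ gives $|S(t)|\gqs(\sin 2)/2$. By Cauchy's inequality, each Taylor coefficient of $H$ has absolute value at most
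\begin{equation*}
  e^{\tan 1}\sqrt{2/\sin 2}<8.
\end{equation*}
The first four coefficients are $1,-1,\frac16,\frac12$, so \eqref{fa} implies
\begin{equation*}
  f_k\lqs-A_k+A_{k-1}+8T_{k-4} \qquad\text{for}\qquad T_j:=1+A_1+\cdots+A_j.
\end{equation*}
From \eqref{alist} we see $T_3\lqs 3A_3$, and then $T_j\lqs 3A_j$ for all $j\gqs 3$ by Lemma \ref{grow} and induction. For $k\gqs 7$ the lemma also gives $A_k\gqs\frac{11}5(\frac{21}8)^3A_{k-4}>39.7A_{k-4}$. Altogether,
\begin{equation}\label{fneg}
  f_k\lqs\left(-1+\frac8{21}+\frac{24}{39.7}\right)A_k<-\frac{A_k}{100} \qquad (k\gqs 7).
\end{equation}
This completes the proof.
\end{proof}

Since $A_k\gqs|\beta_k|$, the bound \eqref{fneg} also confirms that $\sum_kr_ku^k$ diverges for every $u\neq 0$.

\subsection{The numbers $c_k$}

For $m\gqs 1$, the term $i=0$ of the sum in \eqref{cm} is $\beta_m<0$, and we compare the other terms with it. Set
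\begin{equation*}
  w_i(m):=\frac{m!}{(m-i)!}\cdot\frac{|\Gamma(m-2i-\frac12)|}{\Gamma(m-\frac12)} \qquad (0\lqs i\lqs m).
\end{equation*}
The reflection formula gives $|\Gamma(i+\frac32)\Gamma(-i-\frac12)|=\pi$, and the product $(-i-\frac12)_{m-i}$ has $\min(i+1,m-i)$ negative factors. So \eqref{cm} may be written as
\begin{equation}\label{cw}
  c_m=\frac{\beta_m}{4^m}\Biggl(1+\sum_{i=1}^m(-1)^{\min(i,\,m-i-1)}g_i\,w_i(m)\Biggr).
\end{equation}
Replacing each $B_{2j}$ in \eqref{gi} by its absolute value and taking $t=1$ shows that
\begin{equation*}
  \sum_{i\gqs 0}|g_i|\lqs\exp\left(\frac14-\frac{\cot 2}2\right)<1.615.
\end{equation*}
With the values in \eqref{gi}, this implies
\begin{equation}\label{gtail}
  \sum_{i\gqs 3}|g_i|<0.227,\qquad \sum_{i\gqs 5}|g_i|<0.115.
\end{equation}
The weights are easily computed from $w_0(m)=1$ and
\begin{equation}\label{wr}
  \frac{w_{i+1}(m)}{w_i(m)}=\frac{m-i}{|(m-2i-\frac32)(m-2i-\frac52)|}.
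\end{equation}
Table \ref{wt} lists those we need. In each row the weights continue to decrease after $i=6$.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
 & $i=1$ & $i=2$ & $i=3$ & $i=4$ & $i=5$ & $i=6$\\ \hline
$m=6$ & $0.39$ & $0.51$ & $8.13$ & $6.51$ & $0.83$ & $0.03$\\
$m=7$ & $0.29$ & $0.20$ & $1.30$ & $6.90$ & $2.37$ & $0.20$\\
$m=8$ & $0.23$ & $0.10$ & $0.16$ & $3.19$ & $3.40$ & $0.65$\\
$m=9$ & $0.19$ & $0.06$ & $0.05$ & $0.39$ & $2.55$ & $1.17$
\end{tabular}
\caption{The weights $w_i(m)$, rounded up}
\label{wt}
\end{table}

\begin{lemma}\label{wb}
For $m\gqs 8$ we have $w_2(m)\lqs w_1(m)\lqs 1/4$, and $w_i(m)\lqs 3.4$ for $0\lqs i\lqs m$.
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{wr}. The second is true for $m=8,9$ by Table \ref{wt}, and we pass from $m$ to $m+2$. For $m\gqs 8$ and $0\lqs i\lqs m$,
\begin{equation*}
  \frac{w_{i+1}(m+2)}{w_i(m)}=\frac{(m+1)(m+2)}{(m+1-i)(m^2-\frac14)}<\frac2{m+1-i}.
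\end{equation*}
This gives the bound for $w_i(m+2)$ when $1\lqs i\lqs m$, and also shows $w_{m+1}(m+2)<2w_m(m)$. The last two indices are then covered by
\begin{equation*}
  w_m(m)=\frac{\pi\,m!}{\Gamma(m+\frac32)\Gamma(m-\frac12)}<\frac{\pi}{\Gamma(m-\frac12)}<1 \qquad (m\gqs 8). \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{more}(iii)]
By \eqref{clist} we may assume $m\gqs 6$, and must show that the sum over $i$ in \eqref{cw} is greater than $-1$. For $m\gqs 8$, Lemma \ref{wb} and \eqref{gtail} bound its absolute value by
\begin{equation*}
  \frac14\left(\frac13+\frac1{18}\right)+3.4\times0.227<0.9.
\end{equation*}
For $m=7$, Table \ref{wt} bounds its absolute value by
\begin{equation*}
  \frac{0.29}3+\frac{0.20}{18}+\frac{67}{810}\times1.30+\frac{283}{9720}\times6.90+0.115\times2.37<0.7.
\end{equation*}
For $m=6$, the terms with $i=2$ and $i=4$ are positive. The remaining terms have total size at most
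\begin{equation*}
  \frac{0.39}3+\frac{67}{810}\times8.13+0.115\times0.83<0.91. \qedhere
\end{equation*}
\end{proof}

\section{Congruences modulo odd primes}

Modulo $p$, the recurrence \eqref{rec} has period $p$, and so it can be studied through its monodromy over one period. This monodromy is the $p$-curvature of a difference equation, as in \cite[Chap. 5]{PS}. Everything we need about it is computed below.

\begin{proof}[Proof of Theorem \ref{modp}]
By Corollary \ref{odd} we may reduce $\lambda$, $D$ and the identities \eqref{dle} modulo $p$. We work in the field $\F_p((v))$ with $n=v^{-2}$. Then $\sigma n=n+1$, and $\sigma^p$ is the identity by \eqref{sig}. Define
\begin{equation*}
  y_j:=\prod_{i=0}^{j-1}\sigma^i\lambda,\qquad \Lambda:=y_p,\qquad M_j:=\frac{y_j-y_j^*}{\lambda-\lambda^*}.
\end{equation*}
The first identity in \eqref{dle} holds for both $\lambda$ and $\lambda^*$. It follows that
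\begin{equation*}
  M_0=0,\qquad M_1=1,\qquad M_{j+1}=\left(2+\frac1{n+j}\right)M_j-M_{j-1} \quad (j\gqs 1),
\end{equation*}
and therefore
\begin{equation}\label{poly}
  (n+1)(n+2)\cdots(n+j-1)\,M_j\in\F_p[n].
\end{equation}
Subtracting the identities for $\lambda$ and $\lambda^*$ also shows that
\begin{equation}\label{sub}
  \sigma(\lambda-\lambda^*)=\frac{\lambda-\lambda^*}{\lambda\lambda^*}.
\end{equation}
The product of the images of \eqref{sub} under $1,\sigma,\dots,\sigma^{p-1}$ gives $\Lambda\Lambda^*=1$. Using $y_{p+1}=\Lambda\lambda$, $\sigma y_{p-1}=\Lambda/\lambda$ and \eqref{sub}, we find
\begin{equation*}
  M_{p+1}-\sigma M_{p-1}
  =\frac{\Lambda\lambda-\Lambda^*\lambda^*}{\lambda-\lambda^*}-\frac{\Lambda\lambda^*-\Lambda^*\lambda}{\lambda-\lambda^*}
  =\Lambda+\Lambda^*.
\end{equation*}
Hence $(n^p-n)(\Lambda+\Lambda^*)$ is a polynomial in $n$, by \eqref{poly}.

To identify this polynomial, we claim that
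\begin{equation}\label{lead}
  \Lambda=1+v^p+O(v^{p+1}).
\end{equation}
Write $\lambda=1+\ell$ with $\ell=v+O(v^2)$, and expand $\Lambda=\prod_i(1+\sigma^i\ell)$ as a sum over subsets of $\Z/p\Z$. The empty set contributes $1$ and the full set contributes $v^p+O(v^{p+1})$. The other subsets fall into orbits of size $p$ under translation, and each orbit contributes a sum $\sum_{i=0}^{p-1}\sigma^i\phi$ with $\phi\in v\F_p[[v]]$. Now
\begin{equation*}
  \sum_{i=0}^{p-1}\sigma^iv^j=\sum_{m\gqs 0}\binom{-j/2}mv^{j+2m}\sum_{i=0}^{p-1}i^m=O(v^{j+2p-2}),
\end{equation*}
because the inner power sums vanish in $\F_p$ for $0\lqs m\lqs p-2$. So these orbits contribute $O(v^{2p-1})$, proving \eqref{lead}.

By \eqref{lead}, the polynomial
\begin{equation*}
  (n^p-n)(\Lambda+\Lambda^*-2)=(n^p-n)(\Lambda-1)^2/\Lambda
\end{equation*}
is $1+O(v)$, and so it equals $1$. Then
\begin{equation*}
  (\Lambda-\Lambda^*)^2=(\Lambda+\Lambda^*)^2-4=\frac{4n^p-4n+1}{(n^p-n)^2}.
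\end{equation*}
Choosing the square root that agrees with \eqref{lead} gives
\begin{equation*}
  \Lambda-\Lambda^*=\frac{2v^{-p}}{n^p-n}\left(1-x^{p-1}+\frac{x^p}4\right)^{1/2}.
\end{equation*}
Also $M_p=N(n)/(n^{p-1}-1)$ for a polynomial $N$, by \eqref{poly}. The second identity in \eqref{dle} now becomes
\begin{equation*}
  D(x)=\frac{2vM_p}{\Lambda-\Lambda^*}=x^{(p-1)/2}N(1/x)\left(1-x^{p-1}+\frac{x^p}4\right)^{-1/2}.
\end{equation*}
Since $D$ is a power series, $x^{(p-1)/2}N(1/x)$ is a polynomial in $x$ of degree at most $(p-1)/2$. The last factor is $1+O(x^{p-1})$, so this polynomial is $\sum_{k\lqs(p-1)/2}d_kx^k$. Substituting $x=64u$ yields \eqref{modpe}.
\end{proof}

The right side of \eqref{modpe} has no terms $u^k$ with $(p-1)/2<k<p-1$. This has the next consequence.

\begin{cor}
The integer $r_k$ is divisible by every prime $p$ with $k+2\lqs p\lqs 2k-1$.
\end{cor}

For example, $r_5=-247948260$ is a multiple of $7\cdot11$.

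\section{More on Perron's expansion}

The number $a_n$ is the value $L_n^{(-1)}(-1)$ of a Laguerre polynomial, and the cancellation of denominators is not special to these parameters. For real $\alpha$ and $z>0$, Perron's expansion \cite[Thm. 8.22.3]{Sz} takes the form
\begin{equation*}
  L_n^{(\alpha)}(-z)\sim\frac{e^{-z/2}}{2\sqrt\pi\,z^{\alpha/2+1/4}}\,n^{\alpha/2-1/4}e^{2\sqrt{nz}}\,C_{\alpha,z}(n^{-1/2}),
\end{equation*}
where $C_{\alpha,z}(v)$ is a formal power series with constant term $1$.

\begin{theorem}
For rational $\alpha$ and any $z>0$, all the coefficients of $C_{\alpha,z}(v)\,C_{\alpha,z}(-v)$ are in the ring $R=\Z[\frac12,\alpha,z^{1/2},z^{-1/2}]$.
\end{theorem}

\begin{proof}
The three-term recurrence for $L_n^{(\alpha)}(-z)$ has the shape in Theorem \ref{gen} with
\begin{equation*}
  P=\frac{2+(\alpha+1+z)x}{1+x},\qquad Q=\frac{1+\alpha x}{1+x},\qquad P^2-4Q=4zx+O(x^2).
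\end{equation*}
Let $\mu$ be the expansion of $L_{n+1}^{(\alpha)}(-z)/L_n^{(\alpha)}(-z)$. By Proposition \ref{hen}, the series $U:=(\mu-\mu^*)/(2z^{1/2}v)$ is in $1+xR[[x]]$. Put $G:=C_{\alpha,z}C_{\alpha,z}^*$. As in \eqref{lam} and \eqref{sub},
\begin{equation*}
  \mu\mu^*=(1+x)^{\alpha-1/2}\,\frac{\sigma G}{G},\qquad
  \sigma(\mu-\mu^*)=\sigma Q\cdot\frac{\mu-\mu^*}{\mu\mu^*}.
\end{equation*}
Therefore $T:=GU$ satisfies
\begin{equation}\label{tt}
  T(0)=1,\qquad \frac{\sigma T}T=(1+x)^{1-\alpha}\,\frac{1+(\alpha+1)x}{1+2x}.
\end{equation}
The last expression is $1+O(x^2)$, while $\sigma x^k-x^k=-kx^{k+1}+\cdots$. So \eqref{tt} determines $T$, and each coefficient of $T$ is a polynomial in $\alpha$ over $\Q$.

When $\alpha$ is a positive integer, the solution of \eqref{tt} is $\prod_{j=2}^\alpha(1+jx)\in\Z[x]$. The positive integers are dense in the $p$-adic integers, so the coefficients of $T$ are $p$-integral whenever $\alpha$ is. Hence they are in $\Z[\alpha]$ for rational $\alpha$, and $G=T/U$ is in $R[[x]]$.
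\end{proof}

{\small
\begin{thebibliography}{DLMF}

\bibitem[BGG19]{BGG}
Richard~P. Brent, M.~L. Glasser, and Anthony~J. Guttmann.
\newblock A conjectured integer sequence arising from the exponential integral.
\newblock {\em J. Integer Seq.}, 22:Article 19.4.7, 2019.
\newblock arXiv:1812.00316.

\bibitem[DLMF]{DLMF}
{\em NIST Digital Library of Mathematical Functions}.
\newblock https://dlmf.nist.gov/.

\bibitem[FRZ26]{FRZ}
Florian F\"urnsinn, Danylo Radchenko, and Wadim Zudilin.
\newblock An integrality phenomenon.
\newblock arXiv:2603.25506, 2026.

\bibitem[GR07]{GR}
I.~S. Gradshteyn and I.~M. Ryzhik.
\newblock {\em Table of integrals, series, and products}.
\newblock Academic Press, Amsterdam, seventh edition, 2007.

\bibitem[O'S23]{OS}
Cormac O'Sullivan.
\newblock Stirling's approximation and a hidden link between two of {R}amanujan's approximations.
\newblock {\em J. Combin. Theory Ser. A}, 197:105740, 2023.

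\bibitem[PS97]{PS}
Marius van~der Put and Michael~F. Singer.
\newblock {\em Galois theory of difference equations}, volume 1666 of {\em Lecture Notes in Mathematics}.
\newblock Springer-Verlag, Berlin, 1997.

\bibitem[Sze75]{Sz}
G\'abor Szeg\H{o}.
\newblock {\em Orthogonal polynomials}.
\newblock American Mathematical Society, Providence, RI, fourth edition, 1975.

\end{thebibliography}
}

\end{document}
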